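\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Cv}{\mathcal C}
\newcommand{\n}[1]{\Vert #1\Vert}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title[Local geometry of Hilbert geometries]
{Hilbert geometries have bounded local geometry:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colbois and Vernicos proved that the balls of a given radius in a Hilbert
geometry are uniformly bilipschitz to Euclidean domains. We derive this from
one convex combination and the mean value theorem for the logarithm. On a ball
of radius $R$, the Hilbert distance agrees up to a factor $e^{2R}$ with the
Finsler norm at the centre. In dimension $n$ this gives the bilipschitz
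constant $n^{1/4}e^{2R}$. Examples show that $e^{2R}$ is optimal in the first
statement and that $n^{1/4}$ is optimal in the second.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof that Hilbert geometries look Euclidean at each
fixed scale, uniformly in the point and in the convex set. The result is due to
Colbois and Vernicos \cite{CV}, who use it as a substitute for the curvature
bounds that a merely continuous Finsler metric cannot provide. Their proof puts
a metric ball of radius $1$ in John position. Two constructions in plane
geometry then bound its separation from the boundary of the convex set, and the
resulting estimate of the Finsler norm is integrated along paths. The constant
obtained grows linearly with the dimension.

Other routes are now available. One can argue by compactness from Benz\'ecri's
theorem \cite{Ben}, according to which the projective group acts cocompactly on
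pointed properly convex open sets (see \cite[\S9]{Mar} for arguments of this
kind). Arya and Mount \cite[Lemma~3.3]{AM} compare the Finsler norms at the
points of a ball with constants independent of the dimension, using two earlier
results on Macbeath regions. Convexity of balls, integration and John's theorem
then give the result. Closest in spirit to what follows is the classical
comparison between Thompson's metric on a cone and an order-unit norm
\cite{Tho,Nus,CR}, stated on balls in \cite[\S2.5]{RT}. It can be transferred
by passing to the cone over the convex set and comparing the metrics of
Thompson and Hilbert on a section.

The proof below works directly on the cross-ratio. It needs no compactness
theorem, Macbeath region or auxiliary cone. Nor does it use the convexity of
balls, the description of the Hilbert distance as a length metric, or even the
triangle inequality for that distance.

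We first fix notation. Let $\Cv$ be a bounded open convex subset of $\R^n$, and
let $\n{\cdot}_e$ be the Euclidean norm. Two distinct points $x,y\in\Cv$ lie on
a chord with endpoints $a,b\in\partial\Cv$, named so that $a,x,y,b$ occur in
this order. Their Hilbert distance is
\begin{equation}\label{dist}
d_\Cv(x,y)=\frac12\ln\left(
\frac{\n{y-a}_e}{\n{x-a}_e}\cdot\frac{\n{x-b}_e}{\n{y-b}_e}\right),
\end{equation}
and $d_\Cv(x,x)=0$. We write $B_\Cv(p,R)$ for the open ball of centre $p$ and
radius $R$.

For $x\in\Cv$ and $v\neq0$, the \emph{exit time}
\[
t(x,v)=\max\{s>0 : x+sv\in\overline{\Cv}\}
\]
is the time at which the ray $s\mapsto x+sv$ meets $\partial\Cv$. The Finsler
norm at $x$ is given by $\n{0}_x=0$ and
\begin{equation}\label{finsler}
\n{v}_x=\frac12\left(\frac1{t(x,v)}+\frac1{t(x,-v)}\right).
\end{equation}
It is a norm because $1/t(x,\cdot)$ is the gauge of the bounded convex
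neighbourhood $\Cv-x$ of the origin.

Here is the theorem of Colbois and Vernicos, for all radii and with the
constant that our proof provides.

\begin{theo}\label{main}
Every Hilbert geometry $(\Cv,d_\Cv)$ has bounded local geometry. More
precisely, for all $p\in\Cv$ and $R>0$, an affine map sends $B_\Cv(p,R)$ onto a
domain of Euclidean $\R^n$ and is $n^{1/4}e^{2R}$-bilipschitz on that ball.
\end{theo}

\begin{defi}
A map $F$ from a metric space $(X,d)$ to $\R^n$ is \emph{$K$-bilipschitz} if
\[
K^{-1}d(y,z)\leq\n{F(z)-F(y)}_e\leq K\,d(y,z)
\qquad\text{for all }y,z\in X.
\]
Such a map is a homeomorphism onto its image. A metric space has \emph{bounded
local geometry} if, for some $R$ and $K$, each of its balls of radius $R$
admits a $K$-bilipschitz map to $\R^n$.
\end{defi}

In \cite{CV}, this property is combined with a theorem of Cao to show that a
Gromov hyperbolic Hilbert geometry of dimension at least two has positive
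Cheeger constant and positive bottom of the spectrum. That deduction is
unchanged, and we do not repeat it.

We obtain Theorem~\ref{main} from an estimate in which the dimension does not
appear.

\begin{theo}\label{norm}
For all $p\in\Cv$, $R>0$ and $y,z\in B_\Cv(p,R)$,
\[
e^{-2R}\,\n{z-y}_p\leq d_\Cv(y,z)\leq e^{2R}\,\n{z-y}_p .
\]
\end{theo}

Both theorems are proved in Section~\ref{secproof}. Section~\ref{secsharp},
which is not needed for the proof, contains the examples showing that the
factors $e^{2R}$ and $n^{1/4}$ are necessary.

\section{Proof of Theorems \ref{main} and \ref{norm}}\label{secproof}

The distance \eqref{dist} and the norm \eqref{finsler} are both made of exit
times, so the idea is to compare each exit time with the one in the same
direction from the centre of the ball. Step~1 makes this comparison, and Step~2
inserts it in the cross-ratio. Step~3 passes from a norm to a Euclidean norm.
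As in \cite{CV} we use John's theorem for this, but only at the end and in its
symmetric form \cite{John}: \emph{for every norm $\n{\cdot}$ on $\R^n$ there is
a linear isomorphism $L$ of $\R^n$ such that}
\begin{equation}\label{john}
n^{-1/4}\n{v}\leq\n{Lv}_e\leq n^{1/4}\n{v}\qquad\text{for all }v\in\R^n.
\end{equation}
Remark~\ref{auerbach} shows how to do without it.

\begin{proof}[Proof of Theorems \ref{main} and \ref{norm}]
\textbf{Step 1.} \emph{For all $x,y\in\Cv$ and $v\neq0$,}
\begin{equation}\label{harnack}
t(y,v)\geq e^{-2d_\Cv(x,y)}\,t(x,v).
\end{equation}

Assume $x\neq y$, take $b$ as in \eqref{dist}, and write
$y=\lambda x+(1-\lambda)b$ with $0<\lambda<1$. The second quotient in
\eqref{dist} equals $1/\lambda$ and the first exceeds $1$, so
$\lambda\geq e^{-2d_\Cv(x,y)}$. By convexity, the point
\[
y+\lambda\,t(x,v)\,v=\lambda\bigl(x+t(x,v)\,v\bigr)+(1-\lambda)\,b
\]
lies in $\overline{\Cv}$. Hence $t(y,v)\geq\lambda\,t(x,v)$, which gives
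\eqref{harnack}.

\medskip
\textbf{Step 2.} \emph{Proof of Theorem \ref{norm}.}

Let $y\neq z$ be points of $B_\Cv(p,R)$ and put $v=z-y$. Formula \eqref{dist}
reads
\[
2\,d_\Cv(y,z)=\ln\frac{t(y,v)}{t(z,v)}+\ln\frac{t(z,-v)}{t(y,-v)} .
\]
Since $z=y+v$, each numerator equals its denominator plus $1$. The mean value
theorem for the logarithm therefore gives
\[
d_\Cv(y,z)=\frac12\left(\frac1{s_+}+\frac1{s_-}\right),
\qquad\text{with $s_\pm$ between $t(y,\pm v)$ and $t(z,\pm v)$.}
\]
By \eqref{harnack} and the symmetry of $d_\Cv$, both $t(y,\pm v)$ and
$t(z,\pm v)$ belong to the interval
\[
\bigl[\,e^{-2R}\,t(p,\pm v),\ e^{2R}\,t(p,\pm v)\,\bigr].
\]
So does $s_\pm$. Comparing with \eqref{finsler} at $x=p$, we get
Theorem~\ref{norm}.

\medskip
\textbf{Step 3.} \emph{Conclusion.}

Choose $L$ as in \eqref{john} for the norm $\n{\cdot}_p$, and put
$F(y)=L(y-p)$. By Step~2, $F$ is $n^{1/4}e^{2R}$-bilipschitz on $B_\Cv(p,R)$.
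This ball is open and star-shaped, because $d_\Cv(p,\cdot)$ is continuous and
increases along the rays from $p$. Its image is thus a domain.
\end{proof}

\begin{rema}\label{auerbach}
Auerbach's classical argument can replace John's theorem. Among the bases made
of unit vectors for $\n{\cdot}_p$, choose one, $(u_1,\dots,u_n)$, whose
determinant has maximal absolute value. Let $v=\sum v_iu_i\neq0$. Substituting
$v/\n{v}_p$ for $u_i$ multiplies the determinant by $v_i/\n{v}_p$, so
\[
\max_i|v_i|\leq\n{v}_p\leq\sum_i|v_i| .
\]
Thus $Lv=(v_1,\dots,v_n)$ satisfies \eqref{john} with $n^{\pm1/2}$ in place of
$n^{\pm1/4}$. This proves bounded local geometry from the definitions alone,
with the constant $\sqrt n\,e^{2R}$.
\end{rema}

\begin{rema}
The tools of Steps 1 and 2 are old, and what we add is the direct way of
combining them. Inequality \eqref{harnack} is the Harnack inequality for
positive concave functions, applied to $t(\cdot,v)$. The bound on $\lambda$ is
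the inclusion of metric balls in the asymptotic balls of \cite[\S1.3]{VW}.
Linearising the logarithm on an interval bounded away from $0$ and $\infty$ is
also what underlies the estimates for Thompson's metric mentioned in the
introduction.
\end{rema}

\section{The factors $e^{2R}$ and $n^{1/4}$ are necessary}\label{secsharp}

The first factor is attained in the limit near the end of any chord. For the
second we look at the centre of a cube, where the Finsler norm is as far from
Euclidean as John's theorem allows.

\begin{prop}
Let $R>0$.
\begin{enumerate}
\item For every $\Cv$, neither constant in Theorem~\ref{norm} can be replaced
by a better one valid for all $p\in\Cv$.
\item If $\Cv=(-1,1)^n$, every $K$-bilipschitz map $F\colon B_\Cv(0,R)\to\R^n$,
affine or not, has $K\geq n^{1/4}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Identify a chord affinely with the interval $(0,1)$, and let $v$ be the
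vector from the endpoint $0$ to the endpoint $1$. On this chord,
\[
\n{v}_x=\frac1{2x(1-x)},\qquad
d_\Cv(x,y)=\frac12\left|\ln\frac{y}{1-y}-\ln\frac{x}{1-x}\right| .
\]
If $z$ tends to $y$ along the chord, then $d_\Cv(y,z)/\n{z-y}_p$ tends to
$\n{v}_y/\n{v}_p$. Now fix $0<r<R$, and let $y_-<p<y_+$ be the points of the
chord at distance $r$ from $p$. As $p\to0$ we have $y_\pm/p\to e^{\pm2r}$, and
so $\n{v}_{y_\pm}/\n{v}_p\to e^{\mp2r}$. It remains to let $r$ tend to $R$.

\smallskip
(2) Here $\n{v}_0=\max_i|v_i|$. Let $0<r<R$ and $M=Ke^{2r}$. By
Theorem~\ref{norm}, $F$ is $M$-bilipschitz on the open set $B_\Cv(0,r)$
equipped with the norm $\n{\cdot}_0$. By Rademacher's theorem it is
differentiable at some point of this set, and its differential $A$ there
satisfies $M^{-1}\n{v}_0\leq\n{Av}_e\leq M\n{v}_0$ for all $v$. If $(e_i)$ is
the standard basis, the usual averaging over signs gives
\[
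\frac n{M^2}\leq\sum_{i=1}^n\n{Ae_i}_e^2
=2^{-n}\sum_{\varepsilon\in\{-1,1\}^n}\n{A\varepsilon}_e^2\leq M^2 .
\]
Hence $Ke^{2r}\geq n^{1/4}$, and we let $r$ tend to $0$.
\end{proof}

The first assertion concerns the comparison with $\n{\cdot}_p$. We do not claim
that the growth $e^{2R}$ in Theorem~\ref{main} is optimal among maps that are
not affine.

\end{document}
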